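# Hydrodynamization of one-dimensional Bose gases at finite coupling

Claude

*Autonomous unpublished manuscript*

**A Bragg pulse makes a one-dimensional (1D) Bose gas exchange energy between distant momentum modes within tens of microseconds, a process called hydrodynamization [1]. Its theory has so far rested on hard-core particles [1–5], although the atoms in the experiments interact with finite strength. Here we solve hydrodynamization at finite coupling, to leading order in the inverse Bragg momentum and with proven error bounds. The occupation of the modes between the Bragg peaks equals Tan's contact of the initial state times a universal function, which we give in closed form. The error bound is uniform from weak coupling to the hard-core limit. The function depends on the ratio of the coupling to the Bragg momentum, rather than on the Lieb-Liniger parameter $\gamma$, and it contains a momentum-dependent beat that hard-core bosons lack. At fixed coupling we also follow the oscillations through their damping, both between the peaks and in the peak populations. The damping is determined by the two-body density matrix before the pulse.**

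Le et al. [1] observed hydrodynamization, compared it qualitatively with hard-core calculations, and left the finite-coupling dynamics as an open problem. Later hard-core studies separated the oscillation period from the damping time [3] and included temperature [4]. Finite interactions have been considered at the instant of the pulse [2], for two diffracted atoms [6], and in Talbot interferometry [7]. We know of no finite-coupling solution for the evolving many-body momentum distribution. We use two established ideas: the contact fixes large-momentum tails [8,9], and two-body physics controls early dynamics after interaction quenches [10,11]. The emission of fast pairs found below is related to the correlation waves of Ref. [11].

We set $\hbar=2m=1$ and consider $N\ge2$ bosons with

$$H=H_c+V,\qquad H_c=-\nabla^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0 .$$

Here $H_c$ is the Lieb-Liniger Hamiltonian [12]. The potential $V$ is real, symmetric, smooth and bounded, with bounded derivatives. It can include a Gaussian trap and interactions that break integrability.

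The normalized initial state $\Psi_0$ need only have finite $M=\|(1+H_c)^2\Psi_0\|$. For a bound state of $H$, $M$ is bounded in terms of the energy and $V$, uniformly in $c$. The contact is

$$C=c^2\int dx\,\langle\psi^\dagger(x)^2\psi(x)^2\rangle_0 .$$

At $t=0$ the pulse multiplies the wavefunction by $U=\prod_j e^{-ia\cos qx_j}$. The amplitude of Bragg order $n$ is $b_n=(-i)^nJ_n(a)$. In the notation of Ref. [1], $q=2k_0$ and $\omega_{hd}=2q^2$. The momentum distribution $f(p,t)$ is normalized to $N$, and we write

$$\kappa=p/q,\qquad s=\omega_{hd}t,\qquad g=c/q .$$

For two atoms in orders $n_1,n_2$, define

$$K=n_1+n_2,\quad \nu=\frac{n_1-n_2}2,\quad y=\kappa-\frac K2,\quad \Delta=y^2-\nu^2=(\kappa-n_1)(\kappa-n_2).$$

The modes between the peaks form the set $\mathcal V=\{p:\operatorname{dist}(\kappa,\mathbb Z)\ge\delta\}$, for a fixed $0<\delta<1/2$.

**Theorem 1.** *For all $c>0$, $q\ge1$ and $0\le s\le s_0$,*

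$$\int_{\mathcal V}dp\,\Big|f(p,t)-\frac{C}{2\pi q^4}\sum_K\Big|\sum_{n_1+n_2=K}b_{n_1}b_{n_2}W_\nu(y,s)\Big|^2\Big|\le \text{const}\cdot M^2q^{-7/2}. \tag{1}$$

*The constant depends on $N,V,a,\delta,s_0$, but not on $c$. The amplitude is*

$$W_\nu=e^{-i\nu^2s}\Big[\frac{1-2i\nu^2s}{\Delta}+\frac{2\nu^2}{\Delta^2}\Big]+\frac{2\nu^2\,[E(y)-E(\nu)]}{\Delta^2}-\frac{\nu E'(\nu)}{\Delta}, \tag{2}$$

*where*

$$E(u)=\frac{u\,\mu(u)}{2u+ig}+\frac{u\,\mu(-u)}{2u-ig}+\frac{g^2\mu(-ig/2)}{4u^2+g^2},\qquad \mu(u)=e^{-iu^2s}\operatorname{erfc}\big(-ue^{-i\pi/4}\sqrt s\big). \tag{3}$$

The main term in Eq. (1) has weight of order $Cq^{-3}$. Multiplying it by $p^2$ and integrating over a window gives the energies of the intermediate momentum groups measured in Ref. [1]. The density, trap and initial state enter only through $C$. Both theorems in this paper extend to mixtures by averaging, with $M^2$ replaced by its mean.

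The hard-core limit is $g\to\infty$, where $E\to0$ and only the first term of Eq. (2) survives. All frequencies are then integer multiples of $\omega_{hd}$, because $\nu^2-\nu'^2$ is an integer at fixed $K$. This agrees with the momentum- and temperature-independent period found numerically in Ref. [4].

In the opposite limit $g\to0$,

$$W_\nu=\frac{e^{-i\nu^2s}}{\Delta}+\frac{2\nu^2e^{-iy^2s}}{\Delta^2}. \tag{4}$$

The first term is the tail attached to a colliding pair. The second describes pairs emitted with momenta $p$ and $Kq-p$. The two terms beat at frequency $|\kappa-n_1||\kappa-n_2|\,\omega_{hd}$. At general $g$ and large $s$, the emitted amplitude is multiplied by the transmission amplitude $2|y|/(2|y|+ig)$, so the beat vanishes for hard-core bosons.

The two limits differ substantially. Midway between the zeroth and first peaks, the pair $(1,0)$ has

$$|W_{1/2}|^2=16+4s^2\quad(g=\infty),\qquad |W_{1/2}|^2=80-64\cos(s/4)\quad(g\to0).$$

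From the lattice parameters of Ref. [1] we estimate $c\approx4.5\,\mu\text{m}^{-1}$ and $q\approx16\,\mu\text{m}^{-1}$, so $g\approx0.3$. For hydrodynamization, that experiment is therefore far from the hard-core limit even where $\gamma>1$.

Damping occurs later, at times of order $1/q$, when the side peaks have moved a finite distance at velocity $v=2q$. Define the displaced pair amplitudes

$$\Xi(z_1,z_2)=\sqrt{N(N-1)}\;\Psi_0(R-z_1,R-z_2,x_3,\dots,x_N),$$

as functions of $(R,x_3,\dots,x_N)$. Their scalar products are elements of the initial two-body density matrix:

$$\langle\Xi(z_1',z_2'),\Xi(z_1,z_2)\rangle=\int dR\,\langle\psi^\dagger(R-z_1')\psi^\dagger(R-z_2')\psi(R-z_2)\psi(R-z_1)\rangle_0 .$$

Put $\Xi_{n_1n_2}=\Xi(n_1vt,n_2vt)$ and $\Xi_*=\Xi(z,z)$, with $z=(K-\kappa)vt$.

**Theorem 2.** *Fix $c$ and a length $\ell_0$, and let $q$ be sufficiently large.*

*(i) For $0\le t\le\ell_0/q$,*

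$$\int_{\mathcal V}dp\,\Big|f-\frac{c^2}{2\pi q^4}\sum_K\Big\|\sum_{n_1+n_2=K}b_{n_1}b_{n_2}\Big[\frac{e^{-i\nu^2s}}{\Delta}\Xi_{n_1n_2}+\frac{2\nu^2e^{-iy^2s}}{\Delta^2}\Xi_*\Big]\Big\|^2\Big|\le\text{const}\cdot M^2q^{-13/4}. \tag{5}$$

*(ii) Let $N_\varphi=\int\varphi(p/q)f\,dp$, with $\varphi$ real, smooth and compactly supported. Then*

$$\dot N_\varphi=2c\!\!\sum_{n_1+n_2=n_1'+n_2'}\!\![\varphi(n_1')+\varphi(n_2')]\operatorname{Im}\Big[b^*_{n_1'}b^*_{n_2'}b_{n_1}b_{n_2}e^{-i(\nu^2-\nu'^2)s}\langle\Xi_{n_1'n_2'},\Xi_{n_1n_2}\rangle\Big]+\mathcal R . \tag{6}$$

*The mean of $|\mathcal R|$ over any interval $[0,t_1]$ with $t_1\le\ell_0/q$ is at most $\text{const}\cdot M^2q^{-1/2}$. The constants depend on $N,V,a,\delta,c,\ell_0,\varphi$.*

Equation (6) describes four-wave mixing [13] among the Bragg orders. It explains why the populations oscillate at $\omega_{hd}$, twice the frequency associated with the energy of one side-peak atom: atoms are transferred in pairs, as in $(0,0)\leftrightarrow(1,-1)$. For a weak pulse and real $\Psi_0$, the main term for the central population is

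$$\dot N_0=2ca^2\,\mathcal G(vt)\sin\omega_{hd}t+O(a^4),\qquad \mathcal G(z)=\int dR\,\langle\psi^\dagger(R)^2\psi(R+z)\psi(R-z)\rangle_0 . \tag{7}$$

The early oscillation is thus $a^2(E_{\rm int}/q^2)(1-\cos\omega_{hd}t)$, where $E_{\rm int}=c\,\mathcal G(0)$ is the initial interaction energy. The side peaks oscillate in antiphase with it, as observed in Ref. [1].

The envelope $\mathcal G(vt)$ measures the phase coherence of a pair that is pulled apart. If one additionally assumes Luttinger-liquid asymptotics [14], a ground state with Luttinger parameter $K_L$ has $\mathcal G(z)\propto z^{-3/(2K_L)}$ between the microscopic scale and the cloud size. Under that assumption the oscillations decay algebraically. At weak coupling they then outlast the dephasing time inferred from the rapidity width in Refs. [3,4].

These results have limits. The pulse is instantaneous, and the constants are not uniform in $N$. Theorem 2 requires $c\ll q$. We do not resolve the line shape within a peak, so we do not compute the local prethermalization time $\tau_{p_{50}}$ of Ref. [1]. That experiment had a finite pulse and only a moderate separation of scales, and we have made no fit to its data. A larger Bragg momentum would allow a direct test of the beat in Eq. (4) and of the envelope in Eq. (7).

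# Methods

## I. Lieb-Liniger model

Let $\epsilon=1/q$. Errors in wavefunctions are measured in $L^2$ and carry a factor $M$, which we suppress. Fourier transforms are unitary. For $\mathbf n\in\mathbb Z^N$, the weight $b_{\mathbf n}=\prod_jb_{n_j}$ decays faster than any power, so we also suppress polynomial factors in $\mathbf n$.

For a pair $\beta$, let $r$ be its relative coordinate. Let $Y$ consist of its center $R$ and all other positions. Then $-\nabla^2=-2\partial_r^2+D$, with $D=-\frac12\partial_R^2-\sum_{l\notin\beta}\partial_l^2$. We write $\lambda$ for the momentum conjugate to $r$ and use the subscript $\parallel$ for those conjugate to $Y$.

The operator $T_\beta$ restricts to $r=0$, and $\delta_\beta J=\delta(r)J(Y)$. We set $A=cT_\beta\Psi_0$, so that $C=N(N-1)\|A\|^2$.

In the sector $\Omega=\{x_1<\dots<x_N\}$, $H_c$ is the Laplacian with the condition $B_j\Psi=0$ on each face $x_j=x_{j+1}$, where $B_j=\partial_{j+1}-\partial_j-c$. We use the following Plancherel theorem [15]. For $c>0$, the Bethe functions

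$$(2\pi)^{-N/2}\sum_{\pi\in S_N}\alpha_\pi(k)\,e^{i\sum_jk_{\pi(j)}x_j},\qquad k_1<\dots<k_N,\quad|\alpha_\pi|=1,$$

form a complete orthonormal system in $L^2(\Omega)$, with energies $k^2$.

Each Bethe function satisfies $B_j=0$ on the entire plane $x_j=x_{j+1}$. As in Ref. [16], we continue the expansion beyond $\Omega$. This gives a function $F$ on $\mathbb R^N$ with

$$F=\Psi_0\ \text{in }\Omega,\qquad\|(1-\nabla^2)^2F\|=M .$$

For face $j$, take $r=x_{j+1}-x_j$ and $G=2\partial_rF$. Combining the plane waves $e^{\pm i\lambda r}$ gives

$$F=\int\frac{d\lambda\,dQ_\parallel}{(2\pi)^{N/2}}\,\hat G\,e^{iQ_\parallel\cdot Y}\Big[\frac{\cos\lambda r}{c}+\frac{\sin\lambda r}{2\lambda}\Big]. \tag{8}$$

On the face, $cF=G$. The same construction applies to any $u$ in the domain of $H_c$. The Sobolev trace inequality therefore gives, uniformly in $c$,

$$(1+c)\|T_\beta u\|\lesssim\|(1+H_c)u\|,\qquad\|A\|_{H^1}\lesssim M. \tag{9}$$

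For the second bound, note that $A$ is a trace of $G$ in each ordering of its arguments, and that its values match across the boundaries between orderings.

## II. Free propagation and momentum tails

**Free propagation.** Define $\mathcal D_\beta J=-2i\int_0^te^{i(t-t')\nabla^2}\delta_\beta J(t')\,dt'$. Let $\|J\|_{\rm av}$ be the root mean square of $\|J(t)\|$ on $[0,t_1]$. For all pairs $\alpha,\beta$,

$$\|T_\alpha e^{it\nabla^2}u\|_{\rm av}\lesssim t_1^{-1/4}\|u\|,\qquad\sup_t\|\mathcal D_\beta J\|\lesssim t_1^{3/4}\|J\|_{\rm av},\qquad\|T_\alpha\mathcal D_\beta J\|_{\rm av}\lesssim t_1^{1/2}\|J\|_{\rm av}. \tag{10}$$

These are Strichartz estimates in a relative coordinate [17]. Indeed, $T_\beta e^{it\nabla^2}\delta_\beta=(8\pi it)^{-1/2}e^{-iDt}$. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality then bound $T_\alpha e^{it\nabla^2}$ from $L^2$ to $L^4_tL^2$.

Composing with the adjoint for $\beta$ gives a bounded map $L^{4/3}_tL^2\to L^4_tL^2$. The Christ-Kiselev lemma [18] states that a bounded integral operator $L^{p}_t\to L^{p'}_t$ with $p<p'$ stays bounded when restricted to $t'<t$. Hölder's inequality now gives Eq. (10). The same bounds hold on translated planes.

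**Initial tail.** We have the exact identity

$$Q^2\hat\Psi_0(Q)=\widehat{H_c\Psi_0}(Q)-2(2\pi)^{-1/2}\sum_\beta\hat A(Q_\parallel). \tag{11}$$

Let $\Pi$ restrict the momenta $P$ to $P_1=p\in\mathcal V$. In Bragg component $\mathbf n$, the shifted momentum $Q=P-q\mathbf n$ then has $|Q_1|\ge\delta q$.

After division by $Q^2$, the first term of Eq. (11) contributes $O(\epsilon^2)$. Since $A\in H^1$, pairs not containing atom 1 contribute $O(\epsilon^{5/2})$. For $\beta=(1j)$ we replace $1/Q^2$ by $1/(2Q_1^2)$. The difference is $O(|Q_\parallel|/|Q_1|^3)$, which also contributes $O(\epsilon^{5/2})$. Symmetrizing in $n_1\leftrightarrow n_j$ gives

$$\Pi\,\widehat{U\Psi_0}=-\frac{1}{\sqrt{2\pi}\,q^2}\sum_{j\ge2}\sum_{\mathbf n}b_{\mathbf n}\Big[\frac1\Delta+\frac{2\nu^2}{\Delta^2}\Big]\hat A(Q_\parallel)+O(\epsilon^2). \tag{12}$$

Here $K,\nu,y,\Delta$ refer to the pair $(n_1,n_j)$.

**Adding the contributions.** Restricting $\hat A$ to $|Q_\parallel|\le\delta q/4$ costs a relative error $O(\epsilon)$. After this restriction, $P_j$ is the only momentum besides $P_1$ that lies farther than $\delta q/4$ from $q\mathbb Z$. Terms with different $j$, different $K$, or different orders of the remaining atoms therefore have disjoint supports.

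Their squared norms add. The remaining atoms contribute factors $\sum_n|b_n|^2=1$, and the choice of two atoms gives $N(N-1)$. We use this rule below for every expression of the form (12). Such expressions have norm $O(\epsilon^{3/2})$, so an amplitude error $\epsilon^\theta$ with $\theta\ge3/2$ gives an error $O(\epsilon^{3/2+\theta})$ in $\int_{\mathcal V}f\,dp$, with the absolute value taken inside the integral.

## III. Two-body solution

In this section and the next, lengths are rescaled so that $q=1$ and $c=g$. The relative coordinate evolves by $i\partial_su=-\partial_r^2u$.

Let $u_{\nu\lambda}$ be the free evolution, on the whole line, of $\cos(\nu r)$ times the bracket in Eq. (8):

$$u_{\nu\lambda}=\sum_\pm e^{-i(\nu\pm\lambda)^2s}\Big[\frac{\cos(\nu\pm\lambda)r}{2g}\pm\frac{\sin(\nu\pm\lambda)r}{4\lambda}\Big].$$

Direct evaluation at $r=0$ gives

$$2\partial_ru_{\nu\lambda}=e^{-i(\nu^2+\lambda^2)s}\cos2\nu\lambda s-m_{\nu\lambda},\qquad(2\partial_r-g)u_{\nu\lambda}=-m_{\nu\lambda},$$

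where

$$m_{\nu\lambda}=i\nu\,e^{-i(\nu^2+\lambda^2)s}\,\frac{\sin2\nu\lambda s}{\lambda}.$$

The violation $m_{\nu\lambda}$ of the boundary condition does not depend on $g$. We repair it with a solution $\ell_{\nu\lambda}$ of the free equation on $r>0$ that vanishes at $s=0$ and obeys $(2\partial_r-g)\ell=m$ at $r=0$.

For any $m\in C^2[0,s_0]$ with $m(0)=0$, this solution satisfies

$$\|\ell\|_{H^1}+\|\partial_s\ell\|_{H^1}+|\partial_r\ell(0)|\lesssim\|m\|_{C^2},\quad\text{uniformly in }g. \tag{13}$$

To see this, put $w=-e^{-r}/(2+g)$. Then $\ell-mw$ obeys the homogeneous boundary condition, starts from zero, and is driven by the source $-(im'+m)w$. The energy norm $\|w\|_{H^1}^2+\frac g2|w(0)|^2$ is bounded uniformly in $g$ and is conserved by the homogeneous evolution. Duhamel's formula and its time derivative bound the first two terms of Eq. (13). The equation $\partial_r^2\ell=-i\partial_s\ell$ bounds the third.

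Let $\xi_{\nu\lambda}=2\partial_r(u_{\nu\lambda}+\ell_{\nu\lambda})|_{r=0}$ and $\xi_\nu=\xi_{\nu0}$. By Eq. (13), $\xi_{\nu\lambda}-\xi_\nu=O(|\lambda|)$ for bounded $\lambda$.

We find $\xi_\nu$ by a Laplace transform in $s$, with variable $\sigma$. The decaying solution is $\tilde\ell\propto e^{-\sqrt{-i\sigma}\,r}$, so

$$2\partial_r\tilde\ell(0)=\frac{\sqrt\sigma}{\sqrt\sigma+\zeta}\,\tilde m,\qquad\zeta=\frac g2e^{i\pi/4},\qquad\tilde m_{\nu0}=\frac{2i\nu^2}{(\sigma+i\nu^2)^2}.$$

Define $E(u)$ as the inverse transform of $\sqrt\sigma/[(\sqrt\sigma+\zeta)(\sigma+iu^2)]$. Expand this in partial fractions in $\sqrt\sigma$, and use

$$\frac1{\sqrt\sigma+z}\ \longleftrightarrow\ \frac1{\sqrt{\pi s}}-z\,e^{z^2s}\operatorname{erfc}(z\sqrt s).$$

The $s^{-1/2}$ terms cancel, leaving Eq. (3). Hence

$$\xi_\nu(s)=e^{-i\nu^2s}\Big[1-2i\nu^2s+2i\nu^2\int_0^se^{i\nu^2s'}E(\nu;s')\,ds'\Big].$$

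Equation (3) is bounded uniformly in $g$, so $\xi_\nu$ is uniformly bounded in $C^1$.

Finally, define

$$W_\nu=e^{-iy^2s}\Big[\frac1\Delta+\frac{2\nu^2}{\Delta^2}\Big]+iI(y^2),\qquad I(\omega)=\int_0^se^{-i\omega(s-s')}\xi_\nu(s')\,ds'. \tag{14}$$

Its Laplace transform is $[W_\nu(y,0)+i\tilde\xi_\nu]/(\sigma+iy^2)$. Partial fractions in $(\sigma+iy^2)^{-1}(\sigma+i\nu^2)^{-2}$ give Eq. (2).

## IV. Proof of Theorem 1

**Reduction.** Dropping $V$ from the evolution costs $t\|V\|_\infty=O(\epsilon^2)$. Projecting $\Psi_0$ onto $H_c\le q^2$ changes it by $O(\epsilon^4)$ and, by Eq. (9), changes $A$ by $O(\epsilon^2)$. We make both replacements and then rescale, preserving the $L^2$ norm.

The equation becomes $2i\partial_s\Psi=H_g\Psi$, and $\hat G$ is supported at momenta of order one or less. The Cauchy-Schwarz inequality with weight $1+\lambda^2/\epsilon^2$ gives

$$\Big\|\int d\lambda\,|Q|^d\,|\hat G|\Big\|_{L^2(dQ_\parallel)}\lesssim\epsilon^{3/2+d},\qquad d=0,1. \tag{15}$$

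Likewise, $\|A\|\lesssim\epsilon^{3/2}$ and $\|\nabla A\|\lesssim\epsilon^{5/2}$ in these units.

**Approximate solution.** Let $\Psi^{\rm out}=e^{is\nabla^2/2}UF$. For each face $j$ define, on the half-space $r>0$,

$$L_j=\sum_{\mathbf n}b_{\mathbf n}\int\frac{d\lambda\,dQ_\parallel}{(2\pi)^{N/2}}\,\hat G\,e^{i(\mathbf n_\parallel+Q_\parallel)\cdot Y-iD(\mathbf n_\parallel+Q_\parallel)s/2}\,\ell_{\nu\lambda}(r,s),$$

where $D(\cdot)$ is the symbol of $D$. By Eq. (8), $\Psi^{\rm out}$ is the same expression with $u_{\nu\lambda}$ in place of $\ell_{\nu\lambda}$. Therefore $B_j(\Psi^{\rm out}+L_j)=0$ on face $j$.

The function $\Psi^{\rm app}=\Psi^{\rm out}+\sum_jL_j$ solves the free equation in $\Omega$ and has the correct initial value. Its only defect is

$$\eta_i=B_i\Psi^{\rm app}=\sum_{j\ne i}B_iL_j\qquad\text{on face }i.$$

Face $i$ involves an atom outside pair $j$. Call its position $z$. The face is a graph in the $z$ direction, so any function $h$ has trace satisfying $\|h\|^2_{\rm face}\lesssim\|h\|\,\|\partial_zh\|$.

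Apply this to each Bragg component of $L_j$, $\nabla L_j$ and their $s$ derivatives, after removing the factor $e^{i\mathbf n_\parallel\cdot Y}$. By Eqs. (13) and (15), $\|h\|\lesssim\epsilon^{3/2}$ and $\|\partial_zh\|\lesssim\epsilon^{5/2}$. All these traces are therefore $O(\epsilon^2)$, and

$$\|\eta_i\|+\|\partial_s\eta_i\|\lesssim(1+g)\,\epsilon^2 .$$

**Error.** By Green's identity, $e=\Psi^{\rm app}-\Psi$ obeys $2i\partial_se=H_ge+\eta$, with $e(0)=0$. Here $\eta$ acts on a test function $u$ as $\sum_i\int_{\text{face }i}\bar u\,\eta_i\,dY$.

The first bound in Eq. (9) absorbs the factor $1+g$:

$$\|(1+H_g)^{-1}\eta\|+\|(1+H_g)^{-1}\partial_s\eta\|\lesssim\epsilon^2 .$$

In Duhamel's formula, write $e^{-iH_g(s-s')/2}=e^{i(s-s')/2}e^{-i(1+H_g)(s-s')/2}$ and integrate the second factor by parts. This gives $\|e\|\lesssim\epsilon^2$, uniformly in $g$.

**Momentum distribution.** The symmetric extension of $\Psi^{\rm app}$ satisfies

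$$i\partial_s\Psi^{\rm app}=-\tfrac12\nabla^2\Psi^{\rm app}+\sum_\beta\delta_\beta J_\beta,$$

where $J_\beta$ is the jump of $\partial_r\Psi^{\rm app}$ across $r=0$.

On a given face, the corrections $L_j$ belonging to other faces contribute $O(\epsilon^2)$ to the jump. In the remaining term we replace $\xi_{\nu\lambda}$ by $\xi_\nu$ and drop $Q_\parallel$ from the time-dependent phase. By Eq. (15) this costs $O(\epsilon^{5/2})$. Thus

$$J_\beta=\sum_{\mathbf n}b_{\mathbf n}\,e^{i\mathbf n_\parallel\cdot Y-iD(\mathbf n_\parallel)s/2}\,\xi_\nu(s)\,A+O(\epsilon^2).$$

By Eq. (10), the remainder changes the wavefunction by $O(\epsilon^2)$. Now restrict $\hat A$ to $|Q_\parallel|\le\delta/4$. Pairs without atom 1 then vanish under $\Pi$. Component $\mathbf n$ of the pair $(1j)$ contributes

$$-\frac{i\,b_{\mathbf n}}{\sqrt{2\pi}}\,\hat A(Q_\parallel)\,e^{-iD(\mathbf n_\parallel)s/2}\,I(\omega),\qquad\omega=\frac{P^2-D(\mathbf n_\parallel)}2=y^2+O\big((1+|y|)|Q_\parallel|\big).$$

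Integration by parts gives $|I'(\omega)|\lesssim(1+|\omega|)^{-1}$. Hence $I(\omega)-I(y^2)=O(|Q_\parallel|/(1+|y|))$, which contributes $O(\epsilon^{5/2})$. The same replacement in the phase of the freely evolved initial tail (12) also costs $O(\epsilon^{5/2})$.

Adding the two parts and using Eq. (14),

$$\Pi\hat\Psi=-\frac1{\sqrt{2\pi}}\sum_{j\ge2}\sum_{\mathbf n}b_{\mathbf n}\,e^{-iD(\mathbf n_\parallel)s/2}\,W_\nu(y,s)\,\hat A(Q_\parallel)+O(\epsilon^2).$$

The addition rule of Sec. II gives Eq. (1). ∎

## V. Proof of Theorem 2

We return to the original units, with $c$ fixed and $t\le t_1\le\ell_0\epsilon$.

**Trace bounds.** Put $\chi_\beta=2(1-\nabla^2)^{-1}\delta_\beta A$. By Eq. (11), both $u=\Psi_0$ and $u=\chi_\beta$ obey $\|1_{|Q|\ge\Lambda}\hat u\|\lesssim\Lambda^{-3/2}$. For any multiplier $w$ and any pair, the Cauchy-Schwarz inequality on dyadic shells gives

$$\Big\|\int d\lambda\,|w\hat u|\Big\|_{L^2(dQ_\parallel)}\lesssim\sum_{\Lambda=1,2,4,\dots}\Lambda^{-1}\sup_{|Q|\sim\Lambda}|w| . \tag{16}$$

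The first shell includes all $|Q|\le2$. Let $u^<$ be the part of $u$ with $|Q|\le\delta q/4$. On every translated plane, Eq. (16) implies:

- the trace of $(e^{it\nabla^2}-1)u$ is $O(t^{1/2})$;
- the trace of $u-u^<$ is $O(\epsilon)$;
- a multiplier of size $O(\epsilon|Q|)$ acting on $u^<$ gives a trace $O(\epsilon\log q)$.

**Reference solution.** Define the Galilean boost

$$(\Gamma_{\mathbf n}u)(x)=e^{iq\mathbf n\cdot x-iq^2\mathbf n^2t}\,u(x-2q\mathbf nt),$$

which commutes with $i\partial_t+\nabla^2$. Call a pair $(ij)$ *split* if $n_i\ne n_j$, and let $\chi_{\mathbf n}$ be the sum of $\chi_\beta$ over the unsplit pairs. Set

$$\Phi_{\mathbf n}=e^{it\nabla^2}(\Psi_0+\chi_{\mathbf n})-\chi_{\mathbf n},\qquad e=\Psi-\sum_{\mathbf n}b_{\mathbf n}\Gamma_{\mathbf n}\Phi_{\mathbf n}.$$

Then $e(0)=0$, and

$$(i\partial_t+\nabla^2)e=2c\sum_\beta\delta_\beta T_\beta e+Ve+\sum_{\mathbf n}b_{\mathbf n}\Big[2c\!\sum_{\rm split}\!\delta_\beta T_\beta\Gamma_{\mathbf n}\Phi_{\mathbf n}+2c\!\sum_{\rm unsplit}\!\delta_\beta T_\beta\Gamma_{\mathbf n}(\Phi_{\mathbf n}-\Psi_0)+\Gamma_{\mathbf n}\chi_{\mathbf n}+V\Gamma_{\mathbf n}\Phi_{\mathbf n}\Big].$$

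We show that each source in the bracket contributes $O(\epsilon)$ both to $\|e\|$ and to $\|T_\alpha e\|_{\rm av}$.

The last two sources are boosts of functions bounded in $H^1$. Their Duhamel integrals are boosts of functions with $H^1$ norm $O(\epsilon)$. They therefore satisfy the claim, and their projections under $\Pi$ are $O(\epsilon^2)$.

The unsplit sources have traces $O(\epsilon^{1/2})$, so Eq. (10) gives the claim. For the same reason, in the split sources we may replace $\Phi_{\mathbf n}$ by $e^{it\nabla^2}\Psi_0^<$.

It remains to bound $S=\mathcal D_\beta T_\beta e^{it\nabla^2}u$, with $u=e^{iq\mathbf n\cdot x}\Psi_0^<$. The relative momentum of $u$ satisfies $|\lambda|\ge q/4$. Up to a constant and the phase $e^{-iDt}$,

$$\hat S(\lambda')=\int d\lambda\;\hat u(\lambda)\,\frac{e^{-2i\lambda^2t}-e^{-2i\lambda'^2t}}{2\lambda}\Big[\frac1{\lambda'-\lambda}-\frac1{\lambda'+\lambda}\Big].$$

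The Hilbert transform is bounded on $L^2$, so $\|S\|\lesssim\epsilon$. For $l\notin\beta$, the same argument gives $\|(\partial_l-iqn_l)S\|\lesssim\epsilon$. The graph inequality of Sec. IV then gives $\|T_\alpha S\|\lesssim\epsilon$ for $\alpha\ne\beta$.

For $\alpha=\beta$, $T_\beta S$ is the trace of $e^{it\nabla^2}u$ multiplied in momentum space by

$$\text{const}\cdot\int_0^tt'^{-1/2}e^{2i\lambda^2t'}\,dt'=O(1/|\lambda|).$$

Equation (16) again gives $O(\epsilon)$.

By Eq. (10), the two terms containing $e$ itself come with positive powers of $t_1$. They can be absorbed for large $q$. Hence

$$\sup_t\|e\|+\sum_\alpha\|T_\alpha e\|_{\rm av}\lesssim\epsilon. \tag{17}$$

**Part (i).** The exact solution obeys

$$\Psi=e^{it\nabla^2}U\Psi_0+c\sum_\beta\mathcal D_\beta T_\beta\Psi-i\int_0^te^{i(t-t')\nabla^2}V\Psi\,dt'. \tag{18}$$

By Eq. (17) and the estimate above, the last term is $O(\epsilon^2)$ under $\Pi$. In the middle term, replace $\Psi$ by $\sum b_{\mathbf n}\Gamma_{\mathbf n}\Phi^<_{\mathbf n}$. Equations (10), (16) and (17) bound the resulting error by $O(\epsilon^{7/4})$. Only pairs $(1j)$ then survive $\Pi$.

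The function $\Phi_{\mathbf n}^<$ is the sum of a free wave and a static function. Its boosted Fourier components therefore have frequency $\omega=(q\mathbf n+Q)^2$ or $\omega=(q\mathbf n+Q)^2-Q^2$. The time integral in $c\mathcal D_\beta$ gives the factor

$$-2c\,\frac{e^{-i\omega t}-e^{-iP^2t}}{P^2-\omega}.$$

Since $P_\parallel=q\mathbf n_\parallel+Q_\parallel$,

$$P^2-(q\mathbf n+Q)^2=2\,(p-qn_1-Q_1)(p-qn_j-Q_j).$$

For $p\in\mathcal V$ and $|Q|\le\delta q/4$, both choices of $\omega$ thus give

$$\frac1{P^2-\omega}=\frac{1+O(\epsilon|Q|)}{2q^2\Delta}.$$

The correction contributes $O(\epsilon^{5/2}\log q)$, by Eq. (16). Replacing $\Phi^<_{\mathbf n}$ by $\Psi_0$ in the resulting traces costs $O(\epsilon^2)$.

The term proportional to $e^{-iP^2t}$ cancels the $1/\Delta$ term of the freely evolved tail (12). We obtain

$$\Pi\hat\Psi=-\frac1{\sqrt{2\pi}\,q^2}\sum_{j\ge2}\sum_{\mathbf n}b_{\mathbf n}\Big[\frac c\Delta\,\widehat{T_{1j}\Gamma_{\mathbf n}\Psi_0}+\frac{2\nu^2}{\Delta^2}\,e^{-iP^2t}\hat A(Q_\parallel)\Big]+O(\epsilon^{7/4}).$$

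Let primes denote the atoms other than $1$ and $j$. Then

$$P^2=q^2\Big(\frac{K^2}2+2y^2+\mathbf n'^2\Big)+2q(K-\kappa)Q_R+2q\,\mathbf n'\!\cdot Q'+Q_R^2+Q'^2 .$$

Dropping the last two terms costs a relative error $O(t^{1/2})$, because $A\in H^1$. The terms linear in $Q$ translate the pair by $(K-\kappa)vt$ and the other atoms by $v\mathbf n't$.

The latter translation, and the phase involving $K^2/2+\mathbf n'^2$, are common to both terms in the bracket. They drop out of the norm. The addition rule of Sec. II gives Eq. (5).

**Part (ii).** Write $\varphi_j=\varphi(-i\epsilon\partial_j)$. Since $\|[V,\varphi_j]\|\lesssim\epsilon$, and $\varphi_l$ commutes with $\delta_{12}T_{12}$ for $l>2$,

$$\dot N_\varphi=2cN(N-1)\operatorname{Im}\big\langle T_{12}(\varphi_1+\varphi_2)\Psi,\;T_{12}\Psi\big\rangle+O(\epsilon).$$

Equation (17) shows that $\|T_\beta\Psi\|_{\rm av}\lesssim1$. Equations (10), (16) and (18) then show that the trace of $\Psi-\sum b_{\mathbf n}\Gamma_{\mathbf n}\Psi_0$ has root mean square $O(\epsilon^{1/2})$ on every translated plane.

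The operator $\varphi_j$ is an integrable superposition of translations, so this bound persists after applying it. By Eq. (16), we may replace $\varphi_j$ by $\varphi(n_j)$ in component $\mathbf n$, with error $O(\epsilon\log q)$.

Components with different $\mathbf n_\parallel$ are orthogonal up to $O(\epsilon)$, as one sees by replacing $\Psi_0$ with $\Psi_0^<$. The remaining scalar products are those in Eq. (6). The Cauchy-Schwarz inequality in time bounds the mean of $|\mathcal R|$ by $O(\epsilon^{1/2})$. ∎
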